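\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\bL}{{\mathbb L}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\MU}{{\rm MU}}
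\newcommand{\GL}{{\rm GL}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Spec}{{\rm Spec\,}}
\newcommand{\ov}{\overline}

\begin{document}

\title{On integral smash-nilpotence for algebraic cycles and cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the integral form of Voevodsky's smash-nilpotence conjecture fails for cycles that are trivial in complex cobordism, in the lowest possible dimension. On a very general quintic threefold, no external power of the difference of two lines vanishes, even modulo $2$ or $3$, and the Griffiths group remains infinitely generated modulo integral smash-nilpotence. Hence algebraic cobordism modulo integral smash-nilpotence is not finitely generated over the Lazard ring.

For every prime $p$, we also construct a threefold with infinitely many homologically trivial $1$-cycles that are all smash-nilpotent with $\Q$-coefficients, while no nontrivial combination of them is smash-nilpotent with $\F_p$-coefficients.
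\end{abstract}

\maketitle

\section{Introduction}

An algebraic cycle $\alpha$ on a smooth projective variety $X$ is smash-nilpotent if some external power $\alpha^{\boxtimes N}$ vanishes in the Chow group of $X^N$. With $\Q$-coefficients, Voevodsky \cite{Voevodsky} and Voisin \cite{Voisin} proved that algebraically trivial cycles are smash-nilpotent, and Voevodsky conjectured the same for numerically trivial cycles. This is known for skew cycles on abelian varieties \cite{KS} and for $1$-cycles on products of curves \cite{Sebastian}; see \cite{Kahn} for other cases.

Krishna and Park \cite[Remark 10.5]{KP} raised the question for algebraic cobordism $\Omega_*$. They also asked a weaker one, for cobordism cycles that are \emph{homologically trivial}, that is, zero in complex cobordism $\MU$. Banerjee and Park \cite{BP} defined numerical equivalence on $\Omega_*$ and posed Voevodsky's question with integral coefficients. Their negative answer \cite[Theorem 1.6]{BP} rests on a torsion cycle of Totaro \cite{Totaro} on a variety of dimension $15$, which is numerically trivial but is detected by $\MU$.

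That obstruction is topological, and it leaves open whether topology is the only obstruction. Is a homologically trivial cobordism cycle integrally smash-nilpotent? If not, does smash-equivalence at least share the finiteness of numerical equivalence stated in \cite[Theorem 1.3(2)]{BP}? Algebraically trivial cycles are integrally smash-nilpotent (Lemma \ref{lem:basic}), so the first algebraic cycles to test are $1$-cycles on threefolds.

We answer both questions negatively on the most classical example, the quintic threefold, whose cohomology has no torsion. For a prime $p$, let $\CH_r^{\otimes}(X;p)$ be the quotient of $\CH_r(X)$ by the classes $\alpha$ such that some $\alpha^{\boxtimes N}$ is divisible by $p$. This is an $\F_p$-vector space, in which all integrally smash-nilpotent cycles vanish. In \S\ref{sec:degree}, we prove:

\begin{theorem}\label{thm:lines}
Let $X\subset\P^4_{\C}$ be a very general quintic threefold, and let $p=2$ or $3$. Then the $2875$ lines on $X$ are linearly independent in $\CH_1^{\otimes}(X;p)$. In particular, for distinct lines $\ell,\ell'$ and every $N\geq1$, we have
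\[
(\ell-\ell')^{\boxtimes N}\neq0\quad\text{in }\CH_N(X^N)/p,
\]
and $X$ carries homologically trivial cobordism cycles that are not integrally smash-nilpotent.
\end{theorem}

Differences of lines on quintics were Griffiths' first examples of homologically trivial cycles that are not algebraically trivial \cite{Griffiths}. Clemens \cite{Clemens} then showed that the Griffiths group of a very general quintic is not finitely generated. Our main result, proven in \S\ref{sec:infinite}, says that this persists when algebraic equivalence is replaced by integral smash-equivalence.

\begin{theorem}\label{thm:infinite}
Let $X\subset\P^4_{\C}$ be a very general quintic threefold. Then $\CH_1^{\otimes}(X;2)$ is infinite. Consequently, $(1)$ the Griffiths group of $X$ modulo integral smash-nilpotence is not finitely generated, and $(2)$ $\Omega_*(X)$ modulo integral smash-nilpotence is not finitely generated over the Lazard ring $\bL$.
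\end{theorem}

Thus the integral conjecture cannot be repaired by any invariant with values in a finitely generated abelian group. The kernel of such a homomorphism on $\CH_1(X)$ or $\Omega_1(X)$ always contains cycles that are not smash-nilpotent.

The rational conjecture is open for the very general quintic. In \S\ref{sec:rational}, we show that the same failure occurs at every prime, for cycles that do satisfy the rational conjecture:

\begin{theorem}\label{thm:allp}
Let $m\geq2$. There are a smooth projective complex threefold $X$ and $1$-cycles $\alpha_1,\alpha_2,\ldots$ on $X$, each the difference of two homotopic elliptic curves, such that $(1)$ for every prime $p$ dividing $m$, the $\alpha_n$ are linearly independent in $\CH_1^{\otimes}(X;p)$, and $(2)$ every $\alpha_n$ is rationally smash-nilpotent.
\end{theorem}

\begin{corollary}\label{cor:torsion}
For every prime $p$, there is a torsion cycle class on a smooth projective complex variety that lifts to a homologically trivial cobordism cycle, but none of whose external powers is divisible by $p$.
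\end{corollary}

We do not settle Voevodsky's conjecture with $\Q$-coefficients. Remark \ref{rmk:limit} explains why our invariant says nothing about it.

To prove these results, we degenerate the threefold to a union $Y\cup Y'$ such that all curves in $Y\cap Y'$ have degree divisible by $p$. The degree of the part of a $1$-cycle lying on $Y$ is then well-defined modulo $p$. This number is not determined by the homology class of the cycle on the general fiber. It is multiplicative under external products, so one degeneration controls all powers of a cycle at once.

Specialization combined with divisibility of degrees goes back to Koll\'ar \cite{Kollar}. Soul\'e and Voisin \cite{SV} used it to construct torsion cycles invisible to complex cobordism. Related degenerations were used by Schreieder \cite{Schreieder} and Alexandrou \cite{Alexandrou} to obtain infinite torsion in Griffiths groups. Our invariant is a localized form of numerical equivalence modulo $p$, whose tensor properties play a central role in Vishik's work \cite{Vishik}. Non-divisible homologically trivial cycles and infinite Chow groups modulo $p$ were obtained by $p$-adic methods in \cite{BE, Schoen2, Totaro2}, and products of very general abelian varieties were treated in \cite{Diaz}. These results do not address all powers of one fixed cycle. For the quintic, we use the reducible degenerations studied by Katz \cite{Katz1}, and the construction of isolated rational curves from quartic surfaces due to Clemens and Katz \cite{Clemens, Katz2}. The cycles of Theorem \ref{thm:allp} are variants of Schoen's complex multiplication cycles \cite{Schoen1}.

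\medskip

\noindent\textbf{Conventions:} All fields have characteristic $0$, and $k=\ov{\Q}\subset\C$. Varieties are integral, and Chow groups have integral coefficients unless indicated. A \emph{point} of a variety $T$ is a point with values in an algebraically closed extension of the base field. It is \emph{generic} if it lies over the generic point of the scheme $T$. A very general complex point of a $k$-variety is generic in this sense. We write $X_f\subset\P^4$ for the zero scheme of a form $f$.

\section{Recollection of smash-nilpotence}\label{sec:smash}

Let $X$ be a projective scheme over an algebraically closed field.

\begin{definition}
A class $\alpha$ in $\CH_r(X)$ or $\Omega_r(X)$ is \emph{integrally smash-nilpotent} if $\alpha^{\boxtimes N}=0$ on $X^N$ for some $N\geq1$. It is \emph{rationally smash-nilpotent} if some $\alpha^{\boxtimes N}$ is torsion, and \emph{smash-nilpotent modulo $p$} if some $\alpha^{\boxtimes N}$ is divisible by $p$.
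\end{definition}

Each condition defines a subgroup. Indeed, up to a permutation of the factors, every term in the expansion of $(\alpha+\beta)^{\boxtimes 2N}$ has $\alpha^{\boxtimes N}$ or $\beta^{\boxtimes N}$ as a factor. In particular, $\CH_r^{\otimes}(X;p)$ is defined. We write $\Omega_*^{\otimes}(X)$ for the graded $\bL$-module obtained from $\Omega_*(X)$ by factoring out, in each degree, the integrally smash-nilpotent classes.

\begin{lemma}\label{lem:basic}
$(1)$ Algebraically trivial cycles on $X$ are integrally smash-nilpotent.

$(2)$ Let $K$ be an algebraically closed extension of the base field. Then the map $\CH_r(X)/p\to\CH_r(X_K)/p$ is injective, and so is $\CH_r^{\otimes}(X;p)\to\CH_r^{\otimes}(X_K;p)$.
\end{lemma}

\begin{proof}
(1) If $\alpha$ is algebraically trivial, then $n\alpha^{\boxtimes N}=0$ for some $n,N\geq1$ by \cite[Corollary 3.2]{Voevodsky}. The group of algebraically trivial classes is generated by images of Jacobians, so it is divisible. Writing $\alpha=n\beta$, we get $\alpha^{\boxtimes(N+1)}=n\alpha^{\boxtimes N}\times\beta=0$.

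(2) A relation $\alpha_K=p\beta$ spreads out over a smooth variety over the base field, and we may restrict it to a closed point of that variety (\emph{cf.} \cite{Lecomte}). For the second assertion, apply the first to each $X^N$.
\end{proof}

The canonical map $\phi:\Omega_*\to\CH_*$ is surjective, respects external products, and kills $\bL_{>0}\cdot\Omega_*$; see \cite[Theorem 4.5.1]{LM}. Hence it induces a surjection
\begin{equation}\label{eq:surj}
\Omega_*^{\otimes}(X)\otimes_{\bL}\Z\longrightarrow\bigoplus_r\CH_r^{\otimes}(X;p).
\end{equation}
Together with the next lemma, this reduces our statements on cobordism to statements on Chow groups.

\begin{lemma}\label{lem:lift}
Let $X$ be a smooth projective complex variety, and let $\alpha\in\CH_1(X)$ have class zero in $H_2(X,\Z)$. Then $\alpha=\phi(\widetilde{\alpha})$ for a homologically trivial $\widetilde{\alpha}\in\Omega_1(X)$.
\end{lemma}

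\begin{proof}
By Poincar\'e duality, the topological class of a cobordism $1$-cycle is its bordism class in $\MU_2(X)$. The Atiyah--Hirzebruch spectral sequence gives an exact sequence $\MU_2(pt)\to\MU_2(X)\to H_2(X,\Z)$, and $\MU_2(pt)$ is generated by $\P^1$. So we can correct any lift of $\alpha$ by a multiple of a constant map $[\P^1\to X]$, which $\phi$ kills.
\end{proof}

We will use specialization in the following form.

\begin{lemma}\label{lem:sp}
Let $T$ be a variety over an algebraically closed field, and let $\sX\to T$ be projective. Let $\sZ_1,\ldots,\sZ_s\subset\sX$ be closed subschemes, flat over $T$ of pure relative dimension $r$. For integers $n_i$ and a point $t$ of $T$, put $\alpha_t=\sum n_i[\sZ_{i,t}]\in\CH_r(\sX_t)$. If $\alpha_\eta$ is smash-nilpotent modulo $p$ for a generic point $\eta$, then so is $\alpha_t$ for every point $t$.
\end{lemma}

\begin{proof}
Choose an algebraically closed extension $\kappa$ of the field of $t$, and a morphism $\Spec\kappa[[\epsilon]]\to T$ that extends $t$ and sends the generic point to that of $T$. Suppose that $\alpha_\eta^{\boxtimes N}$ is divisible by $p$. By Lemma \ref{lem:basic}(2), this holds over the algebraic closure of $\kappa((\epsilon))$. It therefore holds over $\kappa((\epsilon))$ after we replace $\epsilon$ by a root. Apply the specialization homomorphism of \cite[\S20.3]{Fulton} to the $N$-th fiber power of $\sX$. Fiber products of the $\sZ_i$ are flat, so this homomorphism sends the class of the generic fiber of such a product to the class of its special fiber. Hence $\alpha_t^{\boxtimes N}$ is divisible by $p$ over $\kappa$, and we conclude by Lemma \ref{lem:basic}(2).
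\end{proof}

\section{Degrees on reducible schemes}\label{sec:degree}

\subsection{A multiplicative invariant}

All of our non-vanishing results come from the following:

\begin{proposition}\label{prop:key}
Let $X$ be a projective scheme over an algebraically closed field, which is set-theoretically the union of closed subschemes $Y$ and $Y'$. Let $L$ be a line bundle on $Y$ whose degree on every integral curve in $D=Y\cap Y'$ is divisible by $p$. Then there are homomorphisms $\lambda_N:\CH_N(X^N)\to\F_p$, for $N\geq1$, such that
\begin{enumerate}
\item for an integral curve $C$, we have $\lambda_1(C)=\deg(L|_C)$ if $C\subset Y$, and $\lambda_1(C)=0$ if $C\subset Y'$;
\item $\lambda_N(\alpha_1\times\cdots\times\alpha_N)=\lambda_1(\alpha_1)\cdots\lambda_1(\alpha_N)$ for all $\alpha_i\in\CH_1(X)$.
\end{enumerate}
In particular, $\lambda_1$ factors through $\CH_1^{\otimes}(X;p)$.
\end{proposition}

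\begin{proof}
We may assume that all the schemes are reduced. Then $U=X\setminus Y'=Y\setminus D$ is open in both $X$ and $Y$. Let $L_i=pr_i^*L$ on $Y^N$, and define
\[
\mu_N:\CH_N(Y^N)\to\F_p,\qquad \mu_N(z)=\deg\big(c_1(L_1)\cdots c_1(L_N)\cap z\big).
\]
Let $W\subset Y^N\setminus U^N$ be a closed subvariety of dimension $N$. Then $W\subset pr_i^{-1}(D)$ for some $i$, so we can form
\[
w=(pr_i|_W)_*\Big(\prod_{j\neq i}c_1(L_j)\cap[W]\Big)\in\CH_1(D).
\]
By the projection formula, $\mu_N(W)=\deg(c_1(L)\cap w)$, which is zero in $\F_p$. By the localization sequence, $\mu_N$ thus factors through $\CH_N(U^N)$. Define $\lambda_N$ as the composite $\CH_N(X^N)\to\CH_N(U^N)\to\F_p$.

Let $C_1,\ldots,C_N$ be integral curves in $X$. If one of them lies in $Y'$, then their product misses $U^N$, and $\lambda_N$ vanishes on it. If all of them lie in $Y$, then $\lambda_N(\prod C_i)=\mu_N(\prod C_i)=\prod\deg(L|_{C_i})$. This proves (1), and (2) follows by multilinearity. Finally, if $\alpha^{\boxtimes N}$ is divisible by $p$, then $\lambda_1(\alpha)^N=0$ by (2).
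\end{proof}

To check the hypothesis, we use the Noether--Lefschetz theorem \cite{Deligne}. It says that the Picard group of a generic complete intersection surface is generated by $\sO(1)$, apart from quadrics, cubics, and intersections of two quadrics. On such a surface, the degree of every curve is a multiple of the degree of the surface.

\subsection{Lines on hypersurfaces}

Let $H_d$ be the $k$-variety of triples $(f,\ell,\ell')$, where $\ell,\ell'\subset\P^4$ are disjoint lines and $f$ is a nonzero form of degree $d\geq5$ vanishing on them. It is an open subset of a vector bundle over the variety of pairs $(\ell,\ell')$.

\begin{proposition}\label{prop:lines}
Let $d\geq5$, and let $p<d$ be a prime. For a generic point $(f,\ell,\ell')$ of $H_d$, the cycle $\ell-\ell'$ is nonzero in $\CH_1^{\otimes}(X_f;p)$.
\end{proposition}

\begin{proof}
It is enough to find hypersurfaces $Y,Y'\subset\P^4_{\C}$ of total degree $d$, and disjoint lines $\ell\subset Y$ and $\ell'\subset Y'$, such that every curve in $Y\cap Y'$ has degree divisible by $p$. Indeed, Proposition \ref{prop:key} with $L=\sO(1)$ then gives $\lambda_1(\ell-\ell')=1$, and Lemma \ref{lem:sp} applies.

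First suppose that $p$ has a multiple $e$ with $4\leq e<d$. Let $S$ be a generic surface of degree $e$ in a hyperplane $H$. Take for $Y$ a cone over $S$ with vertex outside $H$, and for $Y'$ the hyperplane $H$ with multiplicity $d-e$. Then $Y\cap Y'$ is supported on $S$. Let $\ell$ be a ruling of the cone, and let $\ell'\subset H$ be a line avoiding the point $\ell\cap H$.

The only remaining cases are $p=3$ and $d=5,6$. Take a generic pair $(Y,Y')$ of degrees $(3,d-3)$, so that all curves in $Y\cap Y'$ have degree divisible by $3$. Any line $\ell'\subset Y'$ meets $Y$ in a finite set. The smooth cubic $Y$ is covered by lines and is not a cone, so it contains a line $\ell$ avoiding this set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lines}]
Quintic forms make up an affine space of dimension $126$, and $\dim H_5=12+(126-12)=126$. The triples with two distinct incident lines form a family of dimension $10+(126-11)=125$. Hence, if $f$ is generic, any two distinct lines on $X=X_f$ give a generic point of $H_5$. By Proposition \ref{prop:lines}, they have different classes in $\CH_1^{\otimes}(X;p)$.

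By a theorem of Harris \cite{Harris}, the Galois group of the $2875$ lines on the generic quintic is the full symmetric group. So the space of relations $\sum n_\ell\,\ell=0$ in $\CH_1^{\otimes}(X;p)$ is stable under all permutations. Subtracting from a relation its image under a transposition gives $(n_\ell-n_{\ell'})(\ell-\ell')=0$. Thus all the $n_\ell$ have the same value $n\in\F_p$. The degree modulo $p$ factors through $\CH_1^{\otimes}(X;p)$, by Proposition \ref{prop:key} with $Y'=\emptyset$. Hence $2875n=0$, and $n=0$.

Since $H_2(X,\Z)=\Z$, the last assertion follows from Lemma \ref{lem:lift} and \eqref{eq:surj}.
\end{proof}

\section{Infinite generation on the quintic threefold}\label{sec:infinite}

In this section we prove Theorem \ref{thm:infinite}. We first work on the generic quintic containing a plane. It is swept out by a pencil of quartic surfaces, and special members of the pencil contain rational curves of any given odd degree. We show that Galois conjugate curves can have different classes, and that no finite extension of the base field accounts for all these differences. We then deform the curves to the generic quintic.

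\subsection{Rational curves on quartic surfaces}

Let $V\simeq\A_k^{35}$ be the space of quartic forms in $w,x_2,x_3,x_4$. For each $d\geq1$, some smooth quartic surface contains a smooth rational curve of degree $d$, by Mori's theorem \cite[Theorem 1]{Mori}.

For $d$ odd, consider the scheme of pairs $(q,C)$, where $q\in V$ defines a smooth surface and $C$ is such a curve on it. Fix an irreducible component $T_d$, with its reduced structure. It is stable under the connected group $\GL_4$, and in particular under scaling of $q$. Let $N_d\subset V$ be the closure of its image.

\begin{lemma}\label{lem:quartic}
$(1)$ The morphism $T_d\to V$ is quasi-finite, and $N_d$ is a prime divisor.

$(2)$ There are infinitely many distinct divisors among the $N_d$.

$(3)$ The morphism $q\mapsto q|_{w=0}$ from $N_d$ to the space of ternary quartics is dominant.
\end{lemma}

\begin{proof}
(1) The morphism is quasi-finite because $C^2=-2$. Smooth rational curves of degree $d$ in $\P^3$ form a smooth variety of dimension $4d$, and the condition $q|_C=0$ is given locally by $4d+1$ equations. Hence $\dim T_d\geq34$. As $d$ is odd, $N_d\neq V$ by the Noether--Lefschetz theorem.

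(2) The period map of smooth quartics is a submersion, so those of Picard number at least $3$ lie in countably many subvarieties of codimension at least $2$. A very general member of a prime divisor therefore has Picard number at most $2$. It contains at most two smooth rational curves, since each spans its own extremal ray of the cone of curves. So a given divisor equals $N_d$ for at most two values of $d$.

(3) Otherwise $N_d$ is the inverse image of a hypersurface, so it is stable under translation by all quartics divisible by $w$. By $\GL_4$-stability, the same holds with any linear form in place of $w$. These quartics span $V$, which contradicts $N_d\neq V$.
\end{proof}

\subsection{Quintics containing a plane}

Let $P$ be the affine space of quintic forms in the ideal $(x_0,x_1)\subset k[x_0,\ldots,x_4]$. For $t\in\A^1$, let $\iota_t:\P^3\to\P^4$ be given by $(w:x_2:x_3:x_4)\mapsto(w:tw:x_2:x_3:x_4)$. Define
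\[
\rho:P\times\A^1\to V,\qquad \rho(f,t)=w^{-1}f(w,tw,x_2,x_3,x_4).
\]
For $t\neq t'$, the linear map
\begin{equation}\label{eq:two}
P\to V\oplus V,\qquad f\mapsto(\rho(f,t),\rho(f,t'))
\end{equation}
is surjective, as one sees by writing $f=(x_1-t'x_0)g+(x_1-tx_0)g'$. Put
\begin{align*}
I_d&=\{(f,t,C)\mid(\rho(f,t),C)\in T_d\}=(P\times\A^1)\times_VT_d,\\
J_d&=\{(f,t,C,t',C')\in I_d\times_PI_d\mid t\neq t'\}.
\end{align*}
By \eqref{eq:two}, these are bundles of affine spaces over $\A^1\times T_d$ and over an open subset of $(\A^1\times T_d)^2$, respectively. So both are varieties of dimension $\dim P$. A point of $I_d$ determines a curve $\iota_t(C)\subset X_f$.

\begin{lemma}\label{lem:pair}
The morphisms $J_d\to P$ and $I_d\to P$ are dominant. At a generic point of $J_d$, the curves $\iota_t(C)$ and $\iota_{t'}(C')$ have different classes in $\CH_1^{\otimes}(X_f;2)$.
\end{lemma}

\begin{proof}
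Let $(q,C,c)$ be a generic point of the product of $T_d$ with the space of cubic forms in $w,x_2,x_3,x_4$. By Lemma \ref{lem:quartic}(3), both $q+wc$ and $q+2wc$ are generic points of $V$. We regard $q$ and $c$ as forms on $\P^4$ by substituting $x_0$ for $w$.

For $f=x_0q+x_1(x_1-x_0)c$, we have $\rho(f,t)=q+t(t-1)wc$. So $(f,0,C,1,C)\in J_d$, while $\rho(f,2)\notin N_d$. Hence $\rho(f,t)\in N_d$ for only finitely many $t$, and the fiber of $J_d$ over $f$ is finite and nonempty. Since $\dim J_d=\dim P$, this proves the first assertion.

For the second, consider the family
\[
f_s=(x_0-x_1)(q+x_1c)+s\,x_1q,\qquad s\in\A^1.
\]
We have $\rho(f_s,0)=q$ and $\rho(f_s,1)=sq$. So every $X_{f_s}$ contains $\iota_0(C)$ and $\iota_1(C)$, and $(f_s,0,C,1,C)\in J_d$ for $s\neq0$. At $s=0$, the quintic is the union of
\[
Y=\{x_0=x_1\}\supset\iota_1(C)\quad\text{and}\quad Y'=\{q+x_1c=0\}\supset\iota_0(C).
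\]
Their intersection is the generic quartic surface $\{q+wc=0\}$. Proposition \ref{prop:key} gives $\lambda_1(\iota_1(C)-\iota_0(C))=d$, which is nonzero in $\F_2$. Now apply Lemma \ref{lem:sp}, first to the $s$-line and then to $J_d$.
\end{proof}

\begin{lemma}\label{lem:isolated}
For a generic point $(f,t,C)$ of $I_d$, the curve $\iota_t(C)$ is an isolated point of the Hilbert scheme of $X_f$.
\end{lemma}

\begin{proof}
We may assume that the point is a complex point. Write $f=x_0g_0+x_1g_1$. The set $\Sigma=\{x_0=x_1=g_0=g_1=0\}$ depends only on $f$, and
\[
\pi=(x_0:x_1)=(-g_1:g_0):X_f\setminus\Sigma\to\P^1
\]
is a morphism. Its fiber over $(1:s)$ is $\iota_s(\{\rho(f,s)=0\})\setminus\Sigma$.

The condition $\iota_t(C)\cap\Sigma=\emptyset$ is open on $I_d$. It holds at some point: take $(q',C')\in T_d$ with $C'\not\subset\{w=0\}$, and consider $(x_0q'+x_1g,0,C')$, where $g$ has no zero on the finite set $\iota_0(C')\cap\{x_0=0\}$. Hence it holds at our generic point.

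Let $\{C_u\}$ be an irreducible family of curves on $X_f$ containing $\iota_t(C)$. After shrinking it, we may assume that all $C_u$ are smooth, connected and disjoint from $\Sigma$. The degree of $\pi^*\sO(1)$ on $C_u$ is constant, hence zero, so $\pi(C_u)$ is a point.

By Lemma \ref{lem:pair}, $f$ is generic in $P$. So $\rho(f,s)$ is generic in $V$ for all but countably many $s$, and only countably many fibers of $\pi$ contain a complete curve of odd degree. Thus $\pi(C_u)$ does not depend on $u$. All the $C_u$ then lie on the smooth quartic surface $\iota_t(\{\rho(f,t)=0\})$. On this surface $\iota_t(C)$ has self-intersection $-2$, so it does not move.
\end{proof}

\subsection{The Galois action}

Let $F=k(P)$. By Lemma \ref{lem:pair}, each $k(I_d)$ is a finite extension of $F$.

\begin{lemma}\label{lem:galois}
Let $F'/F$ be a finite extension. Then $F'\otimes_Fk(I_d)$ is a field for some odd $d$.
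\end{lemma}

\begin{proof}
Let $P'$ be the normalization of $P$ in $F'$, and let $\rho':P'\times\A^1\to V$ be induced by $\rho$.

\noindent\textbf{Step 1.} We show that $k(V)$ is algebraically closed in $F'(t)$. Let $V'$ be the normalization of $V$ in the algebraic closure of $k(V)$ in $F'(t)$. If $V'\neq V$, then $V'\to V$ is ramified over some prime divisor $R$, by purity of the branch locus and simple connectedness of $V$.

The morphism $\rho$ is smooth and surjective, with geometrically irreducible fibers. So $\rho^{-1}(R)$ is a prime divisor, and $(P\times\A^1)\times_VV'$ is a normal variety ramified over it. This is an intermediate cover of $P'\times\A^1\to P\times\A^1$, so the latter is ramified over $\rho^{-1}(R)$ as well. Hence $\rho^{-1}(R)=R'\times\A^1$ for a divisor $R'\subset P$. But by \eqref{eq:two}, there is an $f$ with $\rho(f,0)\in R$ and $\rho(f,1)\notin R$. This is a contradiction.

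\noindent\textbf{Step 2.} By Step 1, the generic fiber of $\rho'$ is geometrically irreducible. By \cite[Th\'eor\`eme 9.7.7]{EGA}, so are all fibers over a dense open subset of $V$. By Lemma \ref{lem:quartic}(2), some $N_d$ meets this subset. For this $d$, the morphism
\[
P'\times_PI_d=(P'\times\A^1)\times_VT_d\longrightarrow T_d
\]
has an irreducible generic fiber.

The prime ideals of $F'\otimes_Fk(I_d)$ correspond to the scheme-theoretic points of $P'\times_PI_d$ over the generic point of $I_d$. These lie in the above generic fiber. As $P'\times_PI_d\to I_d$ is finite, none of them is a specialization of another point of $P'\times_PI_d$. So there is only one, and the \'etale $F$-algebra $F'\otimes_Fk(I_d)$ is a field.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
\textbf{Step 1.} Let $f\in P(\ov{F})$ be the tautological generic point, and let $O_d$ be the finite fiber of $I_d$ over $f$. Let $M\subset\CH_1^{\otimes}(X_f;2)$ be spanned by the curves coming from the $O_d$, for all odd $d$. The group $\Gal(\ov{F}/F)$ acts on $M$ with open stabilizers.

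Suppose that $M$ is finite. Then $\Gal(\ov{F}/F')$ acts trivially on it for some finite extension $F'/F$. By Lemma \ref{lem:galois}, this group acts transitively on $O_d$ for some $d$. So all the curves coming from $O_d$ have the same class, contrary to Lemma \ref{lem:pair}. Hence $M$ is infinite.

\noindent\textbf{Step 2.} Given $s\geq1$, choose curves $C_1,\ldots,C_s$ coming from the sets $O_d$ that are linearly independent in $M$. Let $d_i=\deg C_i$. Smooth rational curves of degree $d_i$ in $\P^4$ form a smooth variety $R_i$ of dimension $5d_i+1$, and containment in a quintic is given locally by $5d_i+1$ equations. So every component of the incidence scheme
\[
\{(g,C_1',\ldots,C_s')\in\A^{126}\times R_1\times\cdots\times R_s\mid C_i'\subset X_g\text{ for all }i\}
\]
has dimension at least $126$.

Let $T$ be a component containing $(f,C_1,\ldots,C_s)$. By Lemma \ref{lem:isolated}, this point is isolated in its fiber over $\A^{126}$. Hence $T\to\A^{126}$ is dominant and generically finite, and every generic quintic $X$ comes from a generic point of $T$. By Lemma \ref{lem:sp}, the corresponding $s$ curves are linearly independent in $\CH_1^{\otimes}(X;2)$. Since $s$ is arbitrary, this space is infinite.

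\noindent\textbf{Step 3.} The homologically trivial $1$-cycles on $X$ are those of degree zero. Their image in $\CH_1^{\otimes}(X;2)$ has codimension at most one, so it is infinite. By Lemma \ref{lem:basic}(1), this image is a quotient of the Griffiths group, and integrally smash-nilpotent cycles vanish in it. This proves (1). Assertion (2) follows from \eqref{eq:surj}.
\end{proof}

\section{Comparison with rational smash-nilpotence}\label{sec:rational}

We now prove Theorem \ref{thm:allp}. Fix $m\geq2$.

\subsection{Construction of the cycles}

Let $C^\circ$ be the connected affine modular curve of full level $3m$ over $k$, and let $C$ be its smooth completion. The map $j:C\to\P^1$ is \'etale over the complement of $\{0,1728,\infty\}$. Over $C^\circ$, we have the universal elliptic curve $E$ and a cyclic isogeny $\varphi:E\to E'$ of degree $m$. At a point $\tau$ of the upper half plane, it is
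\[
\varphi:\C/(\Z+\Z\tau)\to\C/(\Z+\Z m\tau),\qquad z\mapsto mz,
\]
and its dual $\widehat{\varphi}$ is $z\mapsto z$.

Let $\sS$ be a smooth projective threefold over $k$, with a morphism to $C$ whose restriction over $C^\circ$ is $E\times_{C^\circ}E'$. Let $L$ be a line bundle on $\sS$ that extends the divisor class
\[
(\varphi\, pr_1+pr_2)^*[0]-(\varphi\, pr_1)^*[0]-pr_2^*[0].
\]
For a point $c$ of $C^\circ$, the N\'eron--Severi group of $E_c\times E_c'$ is generated by $0\times E_c'$ and the graphs of the homomorphisms $\psi:E_c\to E_c'$. The degree of $L$ is $0$ on the first curve. On the graph of $\psi$, it is
\[
\deg(\varphi+\psi)-\deg\varphi-\deg\psi={\rm tr}(\widehat{\varphi}\psi).
\]
If $j(c)$ is transcendental, then $\Hom(E_c,E_c')=\Z\varphi$. In that case, the degree of $L$ on every curve in the fiber is divisible by $2m$.

For $n\geq1$, let $\tau_n$ be the root of $m\tau^2+\tau+n$ in the upper half plane, and let $c_n\in C^\circ(k)$ be its image. The order $\End(E_{c_n})$ has discriminant $1-4mn$. So the numbers $j_n=j(c_n)$ are distinct, and $E_{c_n}$ has no automorphisms other than $\pm1$.

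Since $(m\tau_n+1)\tau_n=-n$, multiplication by $m\tau_n+1$ is a homomorphism $E_{c_n}\to E'_{c_n}$. Its graph $\Gamma_n\subset\sS$ satisfies
\begin{equation}\label{eq:one}
\deg(L|_{\Gamma_n})={\rm tr}(m\tau_n+1)=1.
\end{equation}

For $a,b\in\C$, let $X_{a,b}\subset\sS\times\P^1$ be defined by the bihomogeneous form of the equation
\[
y^3(j-b)=j-a.
\]
Fix algebraically independent $a,b$, and put $X=X_{a,b}$. Then $X=\sS\times_CB$, where $B\to C$ is the smooth connected triple cover with the same equation. This cover is branched exactly over $j^{-1}\{a,b\}$, where $\sS\to C$ is smooth. So $X$ is a smooth projective threefold.

Let $\omega=e^{2\pi i/3}$, and choose $y_n\in\C$ with $y_n^3(j_n-b)=j_n-a$. Define
\[
\alpha_n=\Gamma_n\times\{y_n\}-\Gamma_n\times\{\omega y_n\}\in\CH_1(X).
\]
Join $c_n$ to a branch point by a path in $C^\circ$ that meets no other branch point, and trivialize $\sS$ topologically along it. The lifts of this path starting at $(c_n,y_n)$ and at $(c_n,\omega y_n)$ have the same end point. So the two embeddings of $\Gamma_n$ in $X$ are homotopic.

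\begin{proposition}\label{prop:indep}
For each prime $p$ dividing $m$, the $\alpha_n$ are linearly independent in $\CH_1^{\otimes}(X;p)$.
\end{proposition}

\begin{proof}
Fix $s\geq1$. Let $T$ be the $k$-scheme of tuples $(a',b',y_1',\ldots,y_s')$ with $a',b'\notin\{j_1,\ldots,j_s\}$ and $(y_n')^3(j_n-b')=j_n-a'$ for all $n\leq s$. The functions $(j_n-a')/(j_n-b')$ are independent modulo cubes, so $T$ is a variety by Kummer theory. The cycles $\alpha_1,\ldots,\alpha_s$ come from flat families of curves over $T$, at the generic point $(a,b,y_1,\ldots,y_s)$.

For $n\leq s$, consider the point of $T$ with $a'=b'=a$, $y_n'=1$, and $y_i'=\omega$ for $i\neq n$. The threefold $X_{a,a}$ is given by $(y^3-1)(j-a)=0$. Let $Y=\sS\times\{1\}$, and let $Y'$ be the union of the other components. Then $Y\cap Y'$ is the union of the fibers of $\sS$ over $j^{-1}(a)$, so Proposition \ref{prop:key} applies to $L$.

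At this point, $\alpha_n$ becomes $\Gamma_n\times\{1\}-\Gamma_n\times\{\omega\}$, on which $\lambda_1=1$ by \eqref{eq:one}. Each other $\alpha_i$ becomes $\Gamma_i\times\{\omega\}-\Gamma_i\times\{\omega^2\}$, on which $\lambda_1=0$. By Lemma \ref{lem:sp}, the coefficient of $\alpha_n$ is therefore zero in every relation among $\alpha_1,\ldots,\alpha_s$ in $\CH_1^{\otimes}(X;p)$.
\end{proof}

\subsection{Rational smash-nilpotence}

We use $\Q$-coefficients in this subsection. Fix $n$, and write $A=E_{c_n}$. Let $\delta=2m\tau_n+1\in\End(A)$, so that $\ov{\delta}=-\delta$ and $\delta^2=1-4mn$. For $\gamma\in\End(A)$ and distinct indices $u,v$, define divisor classes on powers of $A$ by
\[
\theta_{uv}(\gamma)=(\gamma\, pr_u+pr_v)^*[0]-(\gamma\, pr_u)^*[0]-pr_v^*[0].
\]
They are symmetric, and additive in $\gamma$. Put $Q(\gamma)=\theta_{13}(\gamma)\theta_{24}(\gamma)\in\CH^2(A^4)_{\Q}$.

\begin{lemma}\label{lem:identity}
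In $\CH^2(A^4)_{\Q}$, we have
\[
\gamma\ov{\gamma}\,\theta_{12}(\delta)\theta_{34}(\delta)=\delta^2\gamma\ov{\gamma}\,\theta_{12}(1)\theta_{34}(1)+\delta^2Q(\gamma)-Q(\gamma\delta).
\]
\end{lemma}

\begin{proof}
By a theorem of O'Sullivan \cite{OSullivan}, the $\Q$-algebra generated by symmetric divisor classes on an abelian variety injects into cohomology. So we may compute with differential forms.

Let $\kappa\,dz\wedge d\ov{z}$ be the class of a point of $A$, and put $e_{uv}=\kappa\,dz_u\wedge d\ov{z}_v$. Then $\theta_{uv}(\gamma)=\gamma e_{uv}+\ov{\gamma}e_{vu}$ and $e_{uv}e_{u'v'}=-e_{uv'}e_{u'v}$. With $R=e_{12}e_{43}+e_{21}e_{34}$, we find
\begin{gather*}
\theta_{12}(\delta)\theta_{34}(\delta)-\delta^2\theta_{12}(1)\theta_{34}(1)=-2\delta^2R,\\
Q(\gamma)=\gamma^2e_{13}e_{24}+\ov{\gamma}^2e_{31}e_{42}-\gamma\ov{\gamma}R.
\end{gather*}
The second line gives $\delta^2Q(\gamma)-Q(\gamma\delta)=-2\delta^2\gamma\ov{\gamma}R$, as desired.
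\end{proof}

\begin{proposition}\label{prop:square}
The cycle $\alpha_n\times\alpha_n$ is algebraically trivial in $\CH_2(X\times X)_{\Q}$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Let $B^\circ\subset B$ be the inverse image of $C^\circ$. Let $i_0,i_1:A^2\to X$ be the isogeny $1\times\varphi$, followed by the inclusions of the fibers over $(c_n,y_n)$ and $(c_n,\omega y_n)$, respectively. Then $\alpha_n=(i_{0*}-i_{1*})\xi$ for some $\xi\in\CH^1(A^2)_{\Q}$.

Modulo algebraic equivalence, $\xi$ is a combination of $pr_1^*[0]$, $pr_2^*[0]$, $\theta_{12}(1)$ and $\theta_{12}(\delta)$. The first three are restrictions of classes defined over the whole connected curve $B^\circ$. So $i_{0*}-i_{1*}$ sends them to algebraically trivial cycles. For $\zeta\in\CH^2(A^4)_{\Q}$, put
\[
\partial\zeta=\sum_{u,v\in\{0,1\}}(-1)^{u+v}(i_u\times i_v)_*\zeta.
\]
We have shown that $\partial(\theta_{12}(1)\theta_{34}(1))$ is algebraically trivial, and that $\alpha_n\times\alpha_n$ is algebraically equivalent to a multiple of $\partial(\theta_{12}(\delta)\theta_{34}(\delta))$.

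Apply Lemma \ref{lem:identity} with $\gamma=1+\delta$. Neither $1+\delta$ nor $(1+\delta)\delta$ is an integer. So it remains to prove that $\partial Q(\gamma)$ is algebraically trivial for every $\gamma\in\End(A)\setminus\Z$.

\noindent\textbf{Step 2.} Since $Q(r\gamma)=r^2Q(\gamma)$ for $r\in\Z$, we may assume that $\gamma$ has cyclic kernel. Its degree $e$ is greater than $1$, because $\gamma\neq\pm1$. Consider the complex curve of triples $(c,c',\gamma')$, where $c,c'\in C^\circ$ and $\gamma':E_c\to E_{c'}$ is a cyclic isogeny of degree $e$. Both of its projections to $C^\circ$ are finite \'etale. Let $T$ be the connected component containing $(c_n,c_n,\gamma)$. The formula defining $Q(\gamma)$, applied to the universal isogeny, gives a class on the abelian scheme over $T$ with fibers $E_c^2\times E_{c'}^2$.

We claim that $\widetilde{T}=B\times_CT\times_CB$ is irreducible. It is obtained from $T$ by taking cube roots of
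\[
\frac{j(c)-a}{j(c)-b}\quad\text{and}\quad\frac{j(c')-a}{j(c')-b}.
\]
At a point of $T$ with $j(c)=a$, the first function has a simple zero. There we have $j(c')\neq a$, because $E_c$ has no complex multiplication and $e>1$. We also have $j(c')\neq b$, because $j(c')$ is algebraic over $\Q(a)$. So the second function is a unit at this point. By symmetry, the two functions are independent modulo cubes, which proves the claim.

Pull back the above class to the abelian scheme over the normalization of $\widetilde{T}$. Pushing forward its fibers gives a family of $2$-cycles on $X\times X$, parametrized by a smooth connected curve. The four cycles $(i_u\times i_v)_*Q(\gamma)$ are members of this family. So they are algebraically equivalent, and $\partial Q(\gamma)$ is algebraically trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:allp} and Corollary \ref{cor:torsion}]
Part (1) of the theorem is Proposition \ref{prop:indep}. Part (2) follows from Proposition \ref{prop:square} and Lemma \ref{lem:basic}(1).

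For the corollary, take $m=p$, and choose $N$ such that $\alpha_1^{\boxtimes N}$ is torsion. By part (1), no external power of this class is divisible by $p$. If $\widetilde{\alpha}_1$ is the lift given by Lemma \ref{lem:lift}, then $\widetilde{\alpha}_1^{\boxtimes N}$ is a homologically trivial lift of $\alpha_1^{\boxtimes N}$.
\end{proof}

\begin{remark}\label{rmk:limit}
Proposition \ref{prop:key} also holds with $\Q$ in place of $\F_p$, provided that $L$ has degree zero on all curves in $D$. But then $c_1(L|_D)$ vanishes in $H^2(D,\Q)$. By the Mayer--Vietoris sequence, $c_1(L)$ extends to a class on $Y\cup Y'$ that is zero on $Y'$. So $\lambda_1$ is cohomological, and it cannot contradict Voevodsky's conjecture. With $\F_p$-coefficients, a divisor class can be orthogonal to all curves without vanishing in cohomology, and this is what our examples use.
\end{remark}

Our method does not decide whether the positive results of \cite{KS, Sebastian} and \cite[Theorem 1.7(3)]{BP} hold integrally on products of curves. We end with the first case of this problem:

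\begin{question}
Is the Ceresa cycle of a very general complex curve of genus $3$ integrally smash-nilpotent?
\end{question}

\end{document}
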